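\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Optimal Query Complexity for Inference of Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
How many distance queries does it take to check, or to discover, a planar network of bounded degree? Kannan, Mathieu, and Zhou verify graphs of bounded degree and bounded treewidth with $O(n\log^3 n)$ distance queries. We reduce this to $O(n\log n)$ and extend it to all bounded-degree graphs that exclude a fixed minor. In expectation, $O(n\log n)$ distance queries even suffice to \emph{reconstruct} such a graph from scratch. We also prove that verifying a tree of maximum degree three can require $\Omega(n\log n)$ queries, even if the oracle returns shortest paths. So verification and reconstruction, with either oracle, all have query complexity $\Theta(n\log n)$ on bounded-degree minor-free graphs. For arbitrary graphs of bounded degree, we improve the verification bound from $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ to $n\cdot 2^{O(\sqrt{\log n})}$.
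\end{abstract}

\section{Introduction}

How many distance queries does it take to check, or to discover, a planar network? Questions of this kind arise when a network can only be probed between pairs of nodes, and each probe reveals a hop count or a route. An operator may have a map of the network and wish to confirm it, or may have no map at all.

Kannan, Mathieu, and Zhou~\cite{KMZ} proved that a map with $n$ vertices and maximum degree $\Delta$ can be confirmed with $n^{1+O(\sqrt{(\log\log n+\log\Delta)/\log n})}$ distance queries. For treewidth $w$ their bound is $O(\Delta(\Delta+w\log n)n\log^2 n)$. They obtained the same bounds for discovering the graph from shortest paths. Discovery from distances alone is less well understood. For bounded degree, Mathieu and Zhou~\cite{MZ} used $\tilde O(n^{3/2})$ queries, and Buraczewski and Gawrychowski~\cite{BuG} recently reduced this to $n^{4/3+o(1)}$.

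Near-linear bounds for discovery from distances are known for several classes of bounded-degree graphs. These include outerplanar graphs~\cite{MZ}, chordal graphs~\cite{KMZ}, graphs without long induced cycles~\cite{BG}, and graphs of bounded treelength~\cite{BG2,KN}. None of these classes contains all planar graphs, or all graphs of treewidth two. Bastide and Groenland~\cite{BG} showed that discovering a tree takes $\Omega(\Delta n\log n/\log\Delta)$ distance queries. That bound covers neither confirming a map nor the use of shortest paths.

\subsection{The Problem}

The hidden graph $G=(V,E)$ is connected and unweighted, and its $n$ vertices are known. On a query $(u,v)$, a \emph{distance oracle} returns the distance between $u$ and $v$, and a \emph{shortest path oracle} returns one shortest path between them. In \emph{reconstruction} we must output $E$. In \emph{verification} we are given a connected graph $\hat G=(V,\hat E)$ and must decide whether $G=\hat G$. The \emph{query complexity} is the number of queries, in expectation if the algorithm is randomized. An upper bound for the distance oracle also holds for the shortest path oracle.

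A graph is \emph{$K_h$-minor-free} if no sequence of deletions and contractions turns it into the complete graph $K_h$. Planar graphs are $K_5$-minor-free, and graphs of treewidth $w$ are $K_{w+2}$-minor-free. The algorithms know $h$ and a bound $\Delta\ge3$ on the degrees. We write $O^*(\cdot)$ to hide a factor $(h\Delta)^{O(1)}$.

\begin{table}[t]
\centering
\caption{Query complexity for bounded degree. Bounds from this paper are in bold.}
\begin{tabular}{|l|l|l|}
\hline
\emph{Task} & \emph{Minor-free graphs} & \emph{All graphs}\\
\hline
verification, and reconstruction & $O(n\log^3n)$ for bounded & $n2^{O(\sqrt{\log n\log\log n})}$ \cite{KMZ}\\
from shortest paths & \quad treewidth \cite{KMZ} & \\
 & {\boldmath$\Theta(n\log n)$} & {\boldmath$n2^{O(\sqrt{\log n})}$}\\
\hline
reconstruction from distances & $\Omega(n\log n)$ \cite{BG} & $n^{4/3+o(1)}$ \cite{BuG}\\
 & {\boldmath$O(n\log n)$} & \\
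\hline
\end{tabular}
\end{table}

\subsection{Our Results}

\subsubsection{Verification.}

\begin{theorem}\label{thm:verify}
If $\hat G$ is $K_h$-minor-free and has maximum degree at most $\Delta$, then it can be verified deterministically with $O^*(n\log n)$ distance queries. The queries are non-adaptive, and $G$ may be any connected graph. For fixed $h$ the running time is polynomial.
\end{theorem}

The algorithm splits a set of $N$ vertices into much smaller sets that cover its edges and barely overlap. To do so, the vertices locate themselves in a sequence of finer and finer Voronoi diagrams, using $O^*(\log N)$ queries each on average. The sites of these diagrams are \emph{balls} of different radii. By choosing the radii well, we keep the cells balanced while all centers stay inside the set being split. See Section~\ref{sec:verify}.

\subsubsection{Reconstruction.}

\begin{theorem}\label{thm:recons}
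If $G$ is $K_h$-minor-free and has maximum degree at most $\Delta$, then a randomized algorithm reconstructs it with $O^*(n\log n)$ distance queries. More generally, for any $U\subseteq V$, it finds the induced subgraph $G[U]$ with $O^*(|U|\log|U|)$ queries, all between vertices of $U$. The output is always correct. For fixed $h$ the expected running time is polynomial.
\end{theorem}

Centers outside the current set are the main obstacle to recursive reconstruction, and in general graphs they cannot be avoided (see the discussion in~\cite{BuG}). Our diagrams depend only on distances within the set, so they can be learned from a small random sample of it. See Section~\ref{sec:recons}.

\subsubsection{General Graphs.}

\begin{theorem}\label{thm:general}
On all graphs of maximum degree at most $\Delta$, the greedy algorithms of~\cite{KMZ} for verification from distances and for reconstruction from shortest paths use $n\cdot2^{O(\sqrt{\log n\log\Delta})}$ queries.
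\end{theorem}

Here we follow the recursion of~\cite{KMZ}, but replace the centers of Thorup and Zwick~\cite{TZ} by the approximately stable committees of Jiang, Munagala, and Wang~\cite{JMW}. See Section~\ref{sec:general}.

\subsubsection{Lower Bound.}

\begin{theorem}\label{thm:lower}
For all large $n$ and $3\le\Delta\le\sqrt n$, there is an $n$-vertex tree $\hat G$ of maximum degree at most $\Delta$ whose verification takes $\Omega(\Delta n\log n/\log\Delta)$ queries to either oracle. This holds for randomized algorithms with error probability $1/3$, even if $G$ is known to be $\hat G$ or $\hat G$ plus one edge between two leaves.
\end{theorem}

The proof is in Section~\ref{sec:lower}. The graphs in Theorem~\ref{thm:lower} have at most one cycle, and a reconstruction algorithm tells them apart. Hence:

\begin{corollary}
Fix $h\ge4$ and $\Delta\ge3$. On $K_h$-minor-free graphs of maximum degree at most $\Delta$, verification and reconstruction have randomized query complexity $\Theta(n\log n)$ with either oracle. For verification, the deterministic complexity is the same.
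\end{corollary}

We do not know whether Theorem~\ref{thm:recons} can be derandomized, and we have not optimized the powers of $h$ and $\Delta$. For general graphs, we do not determine whether Theorem~\ref{thm:general} is tight.

\section{Notation and Preliminaries}

Logarithms are in base two, and $\delta$ and $\hat\delta$ are the metrics of $G$ and $\hat G$. Until the end of Section~\ref{sec:recons}, $G$ is $K_h$-minor-free with maximum degree at most $\Delta$, unless we say otherwise.

For $z\in V$ and an integer $r\ge0$, the \emph{ball} $B=B(z,r)$ is $\{v:\delta(v,z)\le r\}$. It has at most $\Delta^{r+1}$ vertices. A ball always comes with its center and radius, and a family of balls may contain repetitions. We write
\[ f_B(v)=\delta(v,z)-r. \]
The ball $B(v,t)$ meets $B$ if and only if $f_B(v)\le t$. So the distance between two centers tells us whether the balls meet.

The \emph{ply} of a family of balls is the largest number of them that share a vertex. A \emph{packing} is a family of pairwise disjoint balls. Increasing all radii of a packing by $3$ gives a family of ply at most $\Delta^4$.

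Given an ordered family of balls, the \emph{owner} of a vertex $v$ is the first ball $B$ that minimizes $f_B(v)$. The \emph{cell} of $B$ is the set of vertices that it owns. If $u$ is on a shortest path from $v$ to the center of $B$, then the triangle inequality gives, for every ball $B'$,
\begin{equation}\label{eq:mono}
f_{B'}(u)-f_B(u)\ \ge\ f_{B'}(v)-f_B(v).
\end{equation}
Thus a nonempty cell is connected and contains the center of its ball. Contracting the nonempty cells gives a minor of $G$, the \emph{cell graph}.

\begin{lemma}[\cite{Kos,Tho,AST}]\label{lem:minor}
There is an integer $d=O(h\sqrt{\log h})$ such that every simple $K_h$-minor-free graph on $N$ vertices has at most $dN$ edges. For every $g\ge1$, such a graph has a set of $O(h^{3/2}N/\sqrt g)$ vertices whose removal leaves components of size at most $g$.
\end{lemma}

The second statement is the usual recursive form of the separator theorem of~\cite{AST}. The next result is needed only for the running time.

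\begin{lemma}[\cite{ENRS}]\label{lem:partition}
Given a multigraph on $N$ vertices and $g\ge1$, one can find in polynomial time a partition of the vertices into sets of size at most $2g$ that cuts $O(\log N)$ times as many edges as the best partition into sets of size at most $g$.
\end{lemma}

Let $\kappa=8(d+1)$. The following lemma uses the sampling argument of Clarkson and Shor~\cite{CS}. Bousquet et al.~\cite{Balls} prove closely related bounds for balls in minor-free graphs.

\begin{lemma}\label{lem:pairs}
Let $\cA,\cB$ be families of balls and let $a,b\ge1$. Call $(A,B)\in\cA\times\cB$ \emph{witnessed} if some ball meets both $A$ and $B$, and meets at most $a$ members of $\cA$ and at most $b$ members of $\cB$. There are at most $\kappa(b|\cA|+a|\cB|)$ witnessed pairs. In particular, this bounds the number of pairs that meet, if $\cA$ has ply at most $a$ and $\cB$ has ply at most $b$.
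\end{lemma}

\begin{proof}
First take any family $\mathcal R$, and count the pairs $\{B,B'\}$ for which some ball $B(v,t)$ meets $B$, $B'$, and no other member of $\mathcal R$. By~\eqref{eq:mono}, the shortest paths from $v$ to the two centers stay within the cells of $B$ and $B'$. If both cells are nonempty, they are therefore adjacent in the cell graph. If the cell of $B'$ is empty, then $B$ owns the center of $B'$, so $B'$ determines $B$. Hence there are at most $(d+1)|\mathcal R|$ such pairs.

Now form $\mathcal R$ by keeping each member of $\cA$ with probability $1/a$ and each member of $\cB$ with probability $1/b$, independently. Since $(1-1/a)^{a-1}\ge1/e$, a witnessed pair is counted above with probability at least $1/(e^2ab)$. So there are at most $e^2ab\,(d+1)(|\cA|/a+|\cB|/b)$ witnessed pairs. For the last statement, use witnesses of radius zero.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:verify}}\label{sec:verify}

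\subsection{Subroutine: Splitting a Set}

We split a set with the help of a point location structure, in the spirit of Kirkpatrick's hierarchy~\cite{Kir}.

\begin{definition}
A \emph{plan} consists of:
\begin{itemize}
\item ordered families of balls $\cS_1,\dots,\cS_\ell$, called \emph{levels};
\item for each $i<\ell$ and each $B\in\cS_i$, a set of \emph{children} of $B$ in $\cS_{i+1}$;
\item a partition of $\cS_\ell$ into \emph{groups}.
\end{itemize}
We add a symbol $\mathrm{root}$ whose children are all the balls of $\cS_1$.
\end{definition}

A vertex $y$ follows the plan using Algorithm~\ref{alg:route}. At level $i$ it keeps a best ball $p_i(y)$ and a list $L_i(y)$ of almost best balls.

\begin{algorithm}
\caption{Following a Plan}\label{alg:route}
\begin{algorithmic}[1]
\Procedure{Route}{$y$}
\State $p_0(y)\gets\mathrm{root}$; \ $L_0(y)\gets\{\mathrm{root}\}$
\For{$i\gets1$ \textbf{to} $\ell$}
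\State $Q_i(y)\gets$ the set of all children of members of $L_{i-1}(y)$
\If{$Q_i(y)=\emptyset$} declare $y$ \emph{lost} and stop\EndIf
\State query the distance from $y$ to the center of each ball of $Q_i(y)$
\State $p_i(y)\gets$ the first $B\in Q_i(y)$ that minimizes $f_B(y)$
\If{$p_i(y)$ is not a child of $p_{i-1}(y)$} declare $y$ \emph{lost} and stop\EndIf
\State $L_i(y)\gets\{B\in Q_i(y): f_B(y)\le f_{p_i(y)}(y)+2\}$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

To \emph{split} a set $U$, we route all its vertices and sort those that are not lost into \emph{classes}. Each group has a class, which consists of the vertices $y$ with $p_\ell(y)$ in that group. In addition, the \emph{border class} consists of the vertices $y$ for which $L_\ell(y)$ meets more than one group. The \emph{parts} of $U$ are obtained by adding all lost vertices to every class.

\begin{lemma}\label{lem:cover}
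For any connected graph $G$ and any plan, each edge of $G[U]$ has both ends in a common part.
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be an edge. We may assume that neither end is lost. We show by induction that $p_i(x)\in L_i(y)$ and $p_i(y)\in L_i(x)$. This is clear for $i=0$. For $i\geq 1$, the ball $p_i(x)$ is a child of $p_{i-1}(x)\in L_{i-1}(y)$, so $p_i(x)\in Q_i(y)$. Likewise $p_i(y)\in Q_i(x)$. Therefore
\[ f_{p_i(x)}(y)\le f_{p_i(x)}(x)+1\le f_{p_i(y)}(x)+1\le f_{p_i(y)}(y)+2, \]
which gives $p_i(x)\in L_i(y)$. The other claim is symmetric.

If $p_\ell(x)$ and $p_\ell(y)$ are in the same group, then $x$ and $y$ are in its class. Otherwise both are in the border class.\qed
\end{proof}

\subsection{Algorithm and Analysis}\label{sec:algo}

Every plan is thus correct. The excluded minor is used to find an efficient one.

\begin{lemma}\label{lem:plan}
Let $Z\subseteq V$ and let $1\le\ell\le\log|Z|$ be an integer. From the distances between the vertices of $Z$ alone, one can compute a plan with $\ell$ levels and $O^*(\ell2^\ell)$ balls, all centered in $Z$, such that:
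\begin{enumerate}
\item no vertex of $Z$ is lost;
\item routing all of $Z$ takes $O^*(\ell|Z|)$ queries;
\item every class contains $O^*(\ell^22^{-\ell/4}|Z|)$ vertices of $Z$.
\end{enumerate}
For fixed $h$ the computation takes polynomial time.
\end{lemma}

We prove Lemma~\ref{lem:plan} in Sections~\ref{sec:radii} and~\ref{sec:plan}. First we deduce the theorem.

For a set $U$ of size $N$, we take $\ell=\lfloor(\log N)/20\rfloor$, so that $2^{-\ell/4}\le2N^{-1/80}$. There are $c_0,n_0=O^*(1)$ such that, whenever $N>n_0$ and $Z\subseteq U$ has at least $\sqrt N$ vertices, the plan for $Z$ satisfies:
\begin{itemize}
\item[(P1)] it has at most $N^{1/10}$ balls, and no vertex of $Z$ is lost;
\item[(P2)] the vertices of $Z$ use at most $(c_0-1)\log N$ queries on average;
\item[(P3)] every class contains at most a fraction $N^{-1/90}$ of $Z$.
\end{itemize}
We take $n_0$ larger than any absolute constant needed below.

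A split of $U$ is \emph{good} if it uses at most $c_0N\log N$ queries, each part has size at most $N^{0.99}$, and the sizes of the parts add up to at most $N+N^{0.99}$. The classes of the groups are disjoint and $1-1/90<0.99$, so the plan for $Z=U$ gives a good split.

\begin{algorithm}
\caption{Finding the Edges of $G[U]$}\label{alg:infer}
\begin{algorithmic}[1]
\Function{Edges}{$U$}
\If{$|U|\le n_0$} query all pairs in $U$ and \textbf{return} those at distance $1$\EndIf
\State $U_1,\dots,U_k\gets$ the parts of a good split of $U$\label{line:split}
\State \textbf{return} $\bigcup_j\textsc{Edges}(U_j)$
\EndFunction
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:infer} is correct by Lemma~\ref{lem:cover}. For a good split with $N>n_0$,
\begin{equation}\label{eq:rec}
\sum_j|U_j|\log|U_j|\ \le\ 1.005N\cdot0.99\log N\ \le\ 0.995\,N\log N .
\end{equation}
Suppose that Line~\ref{line:split} costs at most $cN\log N$ queries, in the worst case or in expectation. By~\eqref{eq:rec} and induction, $\textsc{Edges}(U)$ costs at most $\max(n_0,200c)\,N\log N$ queries in the same sense.

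To verify $\hat G$, we simulate $\textsc{Edges}(V)$ on $\hat G$, always using the plan for $Z=U$. This needs no access to the oracle, and produces a list of $O^*(n\log n)$ queries. We ask these queries and accept if and only if all answers agree with $\hat\delta$. If they do, then the same plans give the same run on $G$, with the same output $\hat E$. Lemma~\ref{lem:cover} holds for any connected graph, so this output is also $E$. This proves Theorem~\ref{thm:verify}.

\subsection{Subroutine: Choosing the Radii}\label{sec:radii}

We want balls that are small enough to have few neighbors, yet large enough that few of them are disjoint. All computations in this section and the next use only distances within $Z$, and take polynomial time for fixed $h$.

\begin{lemma}\label{lem:radii}
For $Z\subseteq V$ and real $m\in[1,|Z|]$, one can compute integer radii $r_y\geq 0$, for $y\in Z$, such that:
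\begin{enumerate}
\item each $z\in Z$ has $O^*(m)$ vertices $y\in Z$ with $\delta(y,z)\le r_y+r_z+2$;
\item every packing among the balls $B(y,r_y)$ has size $O^*(|Z|/m)$.
\end{enumerate}
\end{lemma}

We need two lemmas. The first finds large packings by local search, as Chan and Har-Peled~\cite{CH} do for pseudo-disks. Let $D=4\kappa^2$.

\begin{lemma}\label{lem:local}
In any family of balls, one can compute a packing $\cL$ such that every packing in the family has size at most $(D+1)|\cL|$.
\end{lemma}

\begin{proof}
Start from the empty packing. While possible, replace $j$ of its balls by $j+1$ balls, for some $0\le j\le D$, so that it remains a packing. Let $\cL$ be the result and let $\cP$ be any packing. Every member of $\cP$ meets a member of $\cL$. Suppose that $t$ members of $\cP$ meet more than $2\kappa$ members of $\cL$. Lemma~\ref{lem:pairs} gives $2\kappa t\le\kappa(t+|\cL|)$, so $t\le|\cL|$.

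Call two members of $\cL$, possibly equal, \emph{linked} if both meet a ball that meets at most $2\kappa$ members of $\cL$. By Lemma~\ref{lem:pairs}, applied to two copies of $\cL'$, each $\cL'\subseteq\cL$ has at most $D|\cL'|$ ordered linked pairs. So we can order $\cL$ in such a way that each $B$ is linked to at most $D$ balls among $B$ and its successors. Let $\cL_B$ be the set of these balls.

Each of the other $|\cP|-t$ members of $\cP$ meets only members of $\cL_B$, where $B$ is the first ball of $\cL$ that it meets. For a given $B$ there are at most $|\cL_B|$ such members, since otherwise the search could replace $\cL_B$. Hence $|\cP|-t\le D|\cL|$.\qed
\end{proof}

The second lemma finds suitable radii for a constant fraction of the vertices.

\begin{lemma}\label{lem:half}
For $Y\subseteq Z$ and real $\mu\in[1,|Y|]$, one can compute a ball centered at each vertex of $Y$, and a set $Y'\subseteq Y$ with $|Y'|\le\frac47|Y|$, with the following properties. The balls have ply at most $2\Delta\mu$, and every packing among the balls of $Y\setminus Y'$ has size $O^*(|Y|/\mu)$.
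\end{lemma}

\begin{proof}
Minimize $\sum_{x,y}w_{xy}\delta(x,y)$ over all matrices $w\in[0,1]^{Y\times Y}$ whose row and column sums are all $\mu$. This linear program is feasible and invariant under transposition. By averaging, it has an optimal dual solution that gives row $x$ and column $x$ the same value $\alpha_x$. For an optimal $w$, complementary slackness says:
\[ w_{xy}>0\ \Rightarrow\ \delta(x,y)\le\alpha_x+\alpha_y,\qquad\quad \delta(x,y)<\alpha_x+\alpha_y\ \Rightarrow\ w_{xy}=1. \]
Give $x$ the radius $\max(0,\lceil\alpha_x\rceil)$. Then the balls of $x$ and $y$ meet whenever $w_{xy}>0$.

For any vertex $u$, at most $\mu$ vertices $x$ satisfy $\delta(u,x)<\alpha_x$. Indeed, any two of them, equal or not, have $w_{xy}=1$. If $v$ is in the ball of $x\ne v$, then some neighbor $u$ of $v$ satisfies $\delta(u,x)<\alpha_x$. So the ply is at most $\Delta\mu+1\le2\Delta\mu$.

Start with $Y'=\emptyset$. While Lemma~\ref{lem:local} finds a packing of size at least $8\kappa|Y|/\mu$ among the balls of $Y\setminus Y'$, move its centers to $Y'$. At the end, all packings in $Y\setminus Y'$ have the required size. We moved at most $\mu/(8\kappa)$ packings, so the balls of $Y'$ have ply at most $\mu/(8\kappa)$. By Lemma~\ref{lem:pairs}, at most $\mu|Y'|/4$ ordered pairs of them meet. Adding up the rows of $w$ indexed by $Y'$ gives
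\[ \mu|Y'|\ \le\ \mu|Y'|/4+\mu|Y\setminus Y'|, \]
that is, $|Y'|\le\frac47|Y|$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:radii}]
We first construct a \emph{reference ball} $B(y,R_y)$ for each $y\in Z$. We apply Lemma~\ref{lem:half} with geometrically decreasing parameters, as in the iterated rounding of~\cite{JMW}. Let $Y_0=Z$ and $\mu_j=(3/4)^jm$. While $1\le\mu_j\le|Y_j|$, apply the lemma to $Y_j$ and $\mu_j$, set $Y_{j+1}=Y_j'$, and keep the balls of $Y_j\setminus Y_{j+1}$. Note that $|Y_j|\le(4/7)^j|Z|$.

If we stop because $\mu_j<1$, then $|Y_j|<|Z|/m$, and we give the vertices of $Y_j$ radius $0$. Otherwise $|Y_j|<\mu_j\le m$, and we give them radius $n$. The reference balls have ply at most $m+\sum_j2\Delta\mu_j\le9\Delta m$. Since $|Y_j|/\mu_j\le(16/21)^j|Z|/m$, every packing of reference balls has size $O^*(|Z|/m)$.

Next we shrink the balls that have too many neighbors. Let $T=18\kappa\Delta^4m$. Let $r_y$ be the largest integer $r\in[0,R_y]$ such that $B(y,r+2)$ meets at most $T$ reference balls. It exists, because $B(y,2)$ meets at most $9\Delta^4m$ of them. If $\delta(y,z)\le r_y+r_z+2$, then $B(z,r_z+2)$ meets the reference ball of $y$. This proves the first property.

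Consider a packing among the balls $B(y,r_y)$. It has $O^*(|Z|/m)$ members with $r_y=R_y$. Let $t$ be the number of its other members. For each of these, $B(y,r_y+3)$ meets more than $T$ reference balls, and these $t$ enlarged balls have ply at most $\Delta^4$. By Lemma~\ref{lem:pairs},
\[ Tt\le\kappa\,(9\Delta m\,t+\Delta^4|Z|), \]
so $t\le|Z|/m$. This proves the second property.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plan}}\label{sec:plan}

\subsubsection{The Levels.}
For $1\le i\le\ell$, let $r^i_y$ be the radii of Lemma~\ref{lem:radii} for $m=|Z|/2^i$. Initially, let $\cS_i$ be a maximal packing among the balls $B(y,r^i_y)$. It has $O^*(2^i)$ members. Set $\cS_0=\cS_{\ell+1}=\emptyset$, and regard balls of different levels as distinct. For $y\in Z$, define
\[ g_i(y)=\min_{B\in\cS_i}f_B(y),\qquad P_i(y)=B\big(y,\ \max(g_i(y),0)+2\big). \]
By maximality, $g_i(y)\le r^i_y$. This remains true when balls are added to $\cS_i$.

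We now add balls until each $P_i(y)$ meets few balls of the nearby levels. This step is modelled on the closure lemma of Drange et al.~\cite{Dra}. Let $K=10\kappa\Delta^4$.
\begin{quote}
While some $P_i(y)$ meets more than $K$ balls of $\cS_{i-1}\cup\cS_i\cup\cS_{i+1}$, add $B(y,g_i(y)-1)$ to $\cS_i$, and update $g_i$ and $P_i$.
\end{quote}
Each level remains a packing. Indeed, $B(y,2)$ meets at most $3\Delta^3\le K$ balls of three packings, so $g_i(y)\ge1$ when the rule applies. The new ball is thus well defined, and it is disjoint from the rest of $\cS_i$. Afterwards $g_i(y)\le0$, so each pair $(y,i)$ is used at most once. Note also that every ball of $\cS_i$ with center $z$ has radius at most $r^i_z$.

Let $n_i$ be the final size of $\cS_i$, and let $t_i$ be the number of balls added to it. Increase the radii of these $t_i$ balls by $3$. The resulting family has ply at most $\Delta^4$. Each of its members meets more than $K$ balls of $\cS_{i-1}\cup\cS_i\cup\cS_{i+1}$, a family of ply at most $3$. By Lemma~\ref{lem:pairs},
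\[ Kt_i\le\kappa\big(3t_i+\Delta^4(n_{i-1}+n_i+n_{i+1})\big), \]
so $t_i\le(n_{i-1}+n_i+n_{i+1})/7$. With $\Sigma=\sum_i2^{-i}n_i$, it follows that $\sum_i2^{-i}t_i\le\frac17(\frac12+1+2)\Sigma=\Sigma/2$. Since $n_i-t_i=O^*(2^i)$, we get
\begin{equation}\label{eq:sigma}
\Sigma=O^*(\ell).
\end{equation}
In particular, the plan has at most $2^\ell\Sigma=O^*(\ell2^\ell)$ balls.

Order each level arbitrarily. For $y\in Z$, let $p^*_i(y)$ be the owner of $y$ in $\cS_i$, and let
\[ L^*_i(y)=\{B\in\cS_i: f_B(y)\le g_i(y)+2\}. \]
All balls of $L^*_i(y)$ meet $P_i(y)$, so $|L^*_i(y)|\le K$. If $L^*_i(y)$ contains a ball with center $z$, then $\delta(y,z)\le r^i_z+r^i_y+2$. By Lemma~\ref{lem:radii}, for every $B\in\cS_i$,
\begin{equation}\label{eq:load}
|\{y\in Z: B\in L^*_i(y)\}|=O^*(|Z|/2^i).
\end{equation}

\subsubsection{The Children.}
For every $y\in Z$ and $1\le i<\ell$, make $p^*_{i+1}(y)$ a child of $p^*_i(y)$. By induction on $i$, each $y\in Z$ has $p^*_i(y)\in Q_i(y)$, and therefore $p_i(y)=p^*_i(y)$ and $L_i(y)\subseteq L^*_i(y)$. So no vertex of $Z$ is lost.

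The larger of the concentric balls $P_i(y)$ and $P_{i+1}(y)$ meets both $p^*_i(y)$ and $p^*_{i+1}(y)$, and it meets at most $K$ balls of $\cS_i\cup\cS_{i+1}$. By Lemma~\ref{lem:pairs}, there are at most $\kappa K(n_i+n_{i+1})$ parent--child pairs between these two levels. By~\eqref{eq:load}, each pair causes a query for $O^*(|Z|/2^i)$ vertices of $Z$. By~\eqref{eq:sigma}, the number of queries for routing $Z$ is at most
\[ n_1|Z|+\sum_{i=1}^{\ell-1}O^*\big((n_i+n_{i+1})\,|Z|/2^i\big)=O^*(\ell|Z|). \]

\subsubsection{The Groups.}
Let $M$ be the cell graph of $\cS_\ell$. Since $\cS_\ell$ is a packing, each ball owns its center and is a vertex of $M$. We claim that each list $L^*_\ell(y)$ is connected in $M$. Let $B\in L^*_\ell(y)$, let $u$ be on a shortest path from $y$ to the center of $B$, and let $B'$ own $u$. By~\eqref{eq:mono}, $f_{B'}(y)\le f_B(y)$, so $B'\in L^*_\ell(y)$. The owners along the path thus connect $p^*_\ell(y)$ to $B$ within the list.

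Let $g=2^{\ell/2}$. By Lemma~\ref{lem:minor}, removing a set $X$ of $O^*(\ell2^{3\ell/4})$ balls from $M$ leaves components of size at most $g$. Consider the partition of $\cS_\ell$ into these components and the singletons of $X$. By the claim, a list that avoids $X$ lies within one component. By~\eqref{eq:load}, only $O^*(\ell2^{-\ell/4}|Z|)$ vertices of $Z$ have a list that meets $X$.

The algorithm does not know $M$. It forms a multigraph on $\cS_\ell$ instead, by joining $p^*_\ell(y)$ to every other member of $L^*_\ell(y)$, for each $y\in Z$. The lists have size at most $K$, so the partition above cuts $O^*(\ell2^{-\ell/4}|Z|)$ edges. Lemma~\ref{lem:partition} then finds a partition into sets of size at most $2g$ that cuts $O^*(\ell^22^{-\ell/4}|Z|)$ edges. These sets are the groups.

Each vertex of $Z$ in the border class contributes its own cut edge, so this class has the required size. By~\eqref{eq:load}, the class of a group has $O^*(2^{-\ell/2}|Z|)$ vertices of $Z$. This completes the proof of Lemma~\ref{lem:plan}.

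\section{Proof of Theorem~\ref{thm:recons}}\label{sec:recons}

We run Algorithm~\ref{alg:infer} on the hidden graph. It remains to find a good split of a set $U$ of size $N>n_0$. An \emph{attempt} consists of three steps.
\begin{enumerate}
\item Choose $Z\subseteq U$ of size $\lceil\sqrt N\rceil$ uniformly at random, and query all pairs in $Z$.
\item Compute the plan of Lemma~\ref{lem:plan} for $Z$, with $\ell=\lfloor(\log N)/20\rfloor$.
\item Split $U$ with this plan, giving up if this needs more than $c_0N\log N$ queries.
\end{enumerate}
We repeat attempts until the split is good. An attempt uses $O^*(N\log N)$ queries, all within $U$.

\begin{lemma}\label{lem:sample}
An attempt yields a good split with probability at least $1/2$.
\end{lemma}

\begin{proof}
Since the plan depends on $Z$, we show that $Z$ represents $U$ well for all small plans at once. Let $s=N^{1/10}$ and $\eta=N^{-1/8}$. Consider all plans with $\ell$ levels and at most $s$ balls, centered in $U$.

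There are $N^{O(s)}$ choices for the list of centers, and $2^{O(s^2)}$ choices for the levels, orders, children, and groups. The radii affect Algorithm~\ref{alg:route} only through the tests
\[ f_B(y)-f_{B'}(y)\le c,\qquad c\in\{0,2\}. \]
Once the centers $z$ and $z'$ are fixed, such a test compares $\delta(y,z)-\delta(y,z')$ with a threshold. So the set of $y\in U$ that pass it is one of at most $N+1$ sets. There are at most $2s^2$ tests. Hence the plans have only $N^{O(s^2)}$ different behaviors on $U$.

Each behavior defines at most $s+3$ functions from $U$ to $[0,1]$: the indicator of being lost, the indicators of the classes, and the number of queries of $\textsc{Route}(y)$ divided by $s$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe}, the averages of one function over $Z$ and over $U$ differ by more than $\eta$ with probability at most $2e^{-2\eta^2|Z|}\le2e^{-2N^{1/4}}$. We have $s^2\log N=o(N^{1/4})$. So with probability at least $1/2$, the two averages are within $\eta$ for all these functions.

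Assume this event, and apply (P1)--(P3) to the plan for $Z$. At most $\eta N$ vertices of $U$ are lost. Routing $U$ takes at most $N((c_0-1)\log N+s\eta)\le c_0N\log N$ queries. Each class has at most $N^{89/90}+\eta N$ vertices, so each part has at most $N^{89/90}+2\eta N\le N^{0.99}$. There are at most $s+1$ parts, so their sizes add up to at most
\[ N+(N^{89/90}+\eta N)+(s+1)\eta N\le N+N^{0.99}. \]
The split is therefore good.\qed
\end{proof}

By Lemma~\ref{lem:sample}, Line~\ref{line:split} of Algorithm~\ref{alg:infer} costs $O^*(N\log N)$ queries in expectation. The analysis of Section~\ref{sec:algo} now gives Theorem~\ref{thm:recons}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

A query $(u,v)$ \emph{covers} a non-edge $\{a,b\}$ of $\hat G$ if, for one of the two orders of $a$ and $b$,
\begin{equation}\label{eq:covers}
\hat\delta(u,a)+1+\hat\delta(b,v)<\hat\delta(u,v).
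\end{equation}
Suppose that the non-edges of every connected $n$-vertex graph of maximum degree at most $\Delta$ can be covered by $F$ queries. Kannan, Mathieu, and Zhou~\cite{KMZ} show that both of their greedy algorithms then use $O(\Delta n+F\log n)$ queries. So it suffices to bound $F$.

We use Theorem~1 of~\cite{JMW}, with voters $U$ and unit-weight candidates $V$, where each voter prefers the committee with the nearer member. It reads as follows.

\begin{lemma}[\cite{JMW}]\label{lem:stable}
For every nonempty $U\subseteq V$ and integer $s\ge1$, there is a set $A\subseteq V$ with $|A|\le32s$ such that, for every $w\in V$, the set $C(w)=\{y\in U:\hat\delta(w,y)<\hat\delta(A,y)\}$ has fewer than $|U|/s$ vertices.
\end{lemma}

To cover the non-edges inside $U$, take such a set $A$, and let $W$ be the set of vertices within distance $2$ of $A$. We query all of $W\times U$, and recurse on each nonempty $C(w)$ with $w\in W$.

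To see that this works, let $\{x,y\}\subseteq U$ be a non-edge with $\hat\delta(A,x)\le\hat\delta(A,y)$. If $x\in W$, then $(x,y)$ is queried and covers itself. Otherwise some $w\in W$ has $\hat\delta(w,x)=\hat\delta(A,x)-2$. If $\hat\delta(w,y)\ge\hat\delta(w,x)+2$, then $(w,y)$ covers the pair. If not, both $x$ and $y$ are in $C(w)$.

Let $\Lambda=32(\Delta^2+1)$, so that $|W|\le\Lambda s$. The sets at depth $j$ of the recursion have total size at most $\Lambda^jn$. Take $t=\lceil\sqrt{\log n/\log\Delta}\rceil$ and $s=\lceil n^{1/t}\rceil$. All sets at depth $t$ are empty, so
\[ F\le\sum_{j<t}\Lambda s\cdot\Lambda^jn\le2\Lambda^tsn=n\cdot2^{O(\sqrt{\log n\log\Delta})}. \]
The term $\Delta n$ and the factor $\log n$ are absorbed in this bound. This proves Theorem~\ref{thm:general}.

\section{Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} with a tree that grows slightly more slowly than a complete tree. This limits the number of pairs of leaves that one query can test.

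Let $t=\lfloor(\Delta-1)/2\rfloor$, and define
\[ \phi(x)=x-2\log(1+x/4),\qquad\lambda_j=t^j\,2^{\lfloor\phi(j)\rfloor}. \]
We have $\phi(0)=0$, and $1/4<\phi'(x)<1$ for $x\ge0$. So $b_j=\lambda_j/\lambda_{j-1}$ is either $t$ or $2t$. Moreover, $\lambda_j$ lies between $\frac12(2t)^j(1+j/4)^{-2}$ and $(2t)^j(1+j/4)^{-2}$. If $\alpha+\beta=k$, then $\alpha$ or $\beta$ is at least $k/2$. Together with $\sum_{\alpha\ge0}(1+\alpha/4)^{-2}\le5$, this gives
\begin{equation}\label{eq:conv}
\sum_{\alpha+\beta=k}\lambda_\alpha\lambda_\beta\ \le\ 10\,(2t)^k(1+k/8)^{-2}\ \le\ 80\,\lambda_k .
\end{equation}

Let $T_H$ be the rooted tree of height $H$ in which all leaves have height $0$ and each vertex of height $j\geq 1$ has $b_j$ children. A vertex of height $j$ has $\lambda_j$ leaves below it. The tree has $\lambda_H\sum_{j\le H}1/\lambda_j=O(\lambda_H)$ vertices. Take the largest $H$ with $|T_H|<n$, so that $H=\Omega(\log n/\log\Delta)$. To form $\hat G$, take $\lfloor n/(|T_H|+1)\rfloor$ copies of $T_H$, and attach their roots to distinct vertices of a path on the remaining vertices. The maximum degree is at most $\Delta$, and the copies have $L=\Omega(n)$ leaves in total.

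Let $a$ and $b$ be leaves of one copy whose lowest common ancestor has height $j\geq 1$. A query $(u,v)$ \emph{tests} $\{a,b\}$ if~\eqref{eq:covers} holds with $\le$ in place of $<$, for one of the two orders of $a$ and $b$. If it does not, then the tree path is the unique shortest $u$-to-$v$ path in $\hat G+ab$ too, and either oracle answers as in $\hat G$. An algorithm with error at most $1/3$ must distinguish the two graphs. So, when run on $\hat G$, it tests $\{a,b\}$ with probability at least $1/3$.

Suppose that $(u,v)$ tests $\{a,b\}$, in the order written in~\eqref{eq:covers}. Let $u'$ and $v'$ be the vertices of the $a$-to-$b$ path nearest to $u$ and $v$. Put $\alpha=\hat\delta(a,u')$ and $\beta=\hat\delta(b,v')$. Then
\[ \alpha+\beta+1\le\hat\delta(u',v')=|2j-\alpha-\beta|, \]
which forces $\alpha+\beta\le j-1$. So $u'$ is a common ancestor of $u$ and $a$ of height $\alpha$, and $v'$ is a common ancestor of $v$ and $b$ of height at most $j-1-\alpha$. This has two consequences. First, the query determines the two siblings of height $j-1$ above $a$ and $b$. Second, by~\eqref{eq:conv}, it tests at most $80\lambda_{j-1}$ pairs.

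Two siblings of height $j-1$ have $\lambda_{j-1}^2$ pairs of leaves with one leaf below each. In expectation they therefore need at least $\lambda_{j-1}/240$ queries of their own. The expected total is at least
\[ \sum_{j=1}^H\frac{L}{\lambda_j}\binom{b_j}{2}\frac{\lambda_{j-1}}{240}=\frac{L}{480}\sum_{j=1}^H(b_j-1). \]
The last sum is at least $(t-1)H$ if $t\ge2$, and equals $\lfloor\phi(H)\rfloor\ge H/4-1$ if $t=1$. In both cases the total is $\Omega(\Delta n\log n/\log\Delta)$, which proves Theorem~\ref{thm:lower}.

\end{document}
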